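# Evolving $k$-threshold Secret Sharing for Long Secrets: An Improved Construction and a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an evolving $k$-threshold scheme, the dealer does not know how many participants will arrive. For an $\ell$-bit secret, Cheng, Cao, Lin and Yu give the $t$-th participant about $\ell+(k-1)\lg t$ bits. We improve this bound for large $k$, uniformly in $\ell$ and $t$. Our scheme is perfect, and its $t$-th share has at most
$$k\ell+100k\Big(\frac{\lg t}{m}+\lg k\Big)$$
bits, where $m=\Theta(\lg k/\lg\lg k)$. If $\ell\ge3\lg k$, the first $2^\ell-k^2$ participants hold ordinary Shamir shares of exactly $\ell$ bits. We also prove a converse. In any perfect scheme with that many $\ell$-bit shares, linear or not, all but boundedly many other participants need $k\ell-O(k^3\lg k)$ bits. Hence, for such schemes and long secrets, the optimal ratio of share size to secret size among the first $2^{\lambda\ell}$ participants is $(1+o(1))k$ whenever $1<\lambda=o(\lg k/\lg\lg k)$. The ratio of the earlier construction is at least $(k-1)(\lambda-1)+1$.

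## I. Introduction

Threshold secret sharing, due to Shamir [1] and Blakley [2], lets any $k$ participants recover a secret while fewer learn nothing. For a secret in a field of size $q=2^\ell$, Shamir's shares are exactly as long as the secret. The scheme stops, however, when the field runs out of evaluation points.

Komargodski, Naor and Yogev [3] introduced evolving schemes, which serve an unbounded sequence of participants without changing old shares. Cheng, Cao, Lin and Yu [4] lifted Shamir's scheme to a polynomial ring. Their $t$-th share has $(k-1)(\ell_t-1)+\ell$ bits, where $\ell_t$ is the length of the $t$-th word of a binary prefix code. Their $q$-ary version begins with Shamir shares and then pays $k-1$ field elements for each further digit of the codeword.

Two questions remain when $\ell$ is comparable with $\lg t$. First, is the jump from one field element to $k$ elements necessary once the field is exhausted? Second, must the same price be paid again for every digit? A bound stated for fixed $k$ and $\ell$ as $t\to\infty$ answers neither question. We show that the first jump is necessary and that, for large $k$, the later digits are much cheaper.

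### A. Our Contributions

- We construct a perfect evolving scheme with shares of $k\ell+O(k\lg k)+o(k)\lg t$ bits for all $\ell$ and $t$ (Theorem 3). For long secrets, it agrees with Shamir's scheme on almost the whole field.
- We prove that the term $k\ell$ is necessary in every scheme with almost $2^\ell$ shares of $\ell$ bits (Theorem 4). No linearity is assumed.
- The two bounds determine the optimal share size of such schemes, including the leading constant, for $t\le q^{o(\lg k/\lg\lg k)}$.

The improvement is asymptotic in $k$, and our constants make it effective only for very large thresholds. The lower bound holds for every $k\ge2$.

### B. Related Works

The scheme of [3] has shares of $(k-1)\lg t+6k^4\ell\lg\lg t\cdot\lg\lg\lg t+7k^4\ell\lg k$ bits. That paper also shows that, for $k=2$ and $\ell=1$, the possible share sizes are the lengths of prefix codes. D'Arco, De Prisco and De Santis [5] studied $k=3$. Cheng, Cao and Lin [6] found a flaw in that scheme and reached leading term $\lg t$ for $k=3$. Xing and Yuan [7] gave algebraic constructions. Alon et al. [8] and Mazor [9] proved upper and lower bounds for more general evolving access structures.

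We use several known ideas. Generations of participants that recover shares of an outer scheme come from [3], and our outer scheme is that of [4]. Lemma 2 is a Wronskian-type argument, as used for subspace designs [10]. Lemma 3 is the standard random construction of subspace-evasive sets; see [11]. Lemma 4 adapts the description of lexicographic standard monomials in [12], [13]. We also use ramp sharing [14] and Gabidulin's linearized polynomials [15]. The count of transversals in Section V is Bruck's argument for nets [16].

### C. Organization

Section II gives the definitions. Section III constructs a finite scheme that does most of the work, and Section IV turns it into an evolving scheme. Section V proves the lower bound. Section VI discusses what remains open.

## II. Models and Notations

We write $\lg$ for the binary logarithm and $\mathbb N^+$ for the positive integers, and we set $0^0=1$. The $t$-th share is $Z_t$. It lies in a fixed finite set, and $B(Z_t)$ is its length in bits.

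### A. Secret Sharing Scheme

A *perfect $k$-threshold scheme* meets two requirements.

- Correctness: any $k$ shares determine the secret.
- Secrecy: the joint distribution of any $k-1$ shares is the same for all secrets.

A participant is *ideal* if its share takes no more values than the secret does. We check secrecy with the following standard fact.

**Lemma 1.** *Let the shares of a set $A$ be a linear function of an input and a uniformly random vector. Suppose that for the input $\kappa-\kappa'$ some value of the random vector makes all these shares zero. Then they have the same distribution for the inputs $\kappa$ and $\kappa'$.*

*Proof.* Translate the random vector by that value. ∎

### B. Evolving Secret Sharing Scheme

An *evolving $k$-threshold scheme* is a perfect $k$-threshold scheme for participants $1,2,\ldots$, in which each share is issued on arrival and never changed. We use the main result of [4] in its $q$-ary form.

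**Theorem 1 ([4]).** *Take a prefix code over $F_q$ with nondecreasing lengths $\lambda_1,\lambda_2,\ldots$. There is an evolving $k$-threshold scheme for a secret in $F_q$ whose $t$-th share has $(k-1)(\lambda_t-1)+1$ field elements.*

In that scheme, codewords of length one receive Shamir shares. We will pass some of its shares on to large groups of participants by the following device.

**Definition 1.** A *relay scheme* takes a list of *tokens* and gives shares to a finite set of participants. Every set $A$ with $|A|\le k$ has a fixed set $J(A)$ of exactly $|A|$ token positions. The shares of $A$ determine the tokens in $J(A)$, and their distribution depends on no other token.

## III. A Relay Scheme over a Polynomial Ring

Fix integers $k,m\ge2$ such that
$$R:=\lfloor1+m\lg k\rfloor^m\quad\text{satisfies}\quad R^8\le k. \tag{1}$$
For large $k$ we may take $m=\lfloor\lg k/(16\lg\lg k)\rfloor$. Condition (1) forces $k\ge9^8>2^{25}$, and hence $R\ge(25m)^2$.

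**Theorem 2.** *Assume (1). Let $F$ be a finite field with $|F|\ge2k$, and let $1\le T\le m$. There is a relay scheme for the participant set $F^m$, with at most $2k$ tokens in $F^T$, whose shares have at most $(T+32)k$ elements of $F$.*

The idea is as follows. Each participant is assigned a short vector, and a set first obtains as many tokens as the rank of its vectors. At most $m$ tokens are then missing, one for each linear dependency. A long list of monomials detects these dependencies, but a given set needs only $O(k)$ entries of the list. We superpose the entries, and let each set separate the ones it needs by using ramp-shared hints.

### A. Proposed Scheme

**Rank maps.** Let $N\le|F|$ and $\nu\ge1$, and fix distinct $\gamma_0,\ldots,\gamma_{N-1}\in F$. A parameter is a tuple $c=(c_0,\ldots,c_{\nu-1})$ over $F[x]/(x^{N+\nu T})$ with $x^{iT}\mid c_i$. It defines the linear map
$$M_c(v)=\sum_{l=0}^{N-1}v_lx^l\sum_{i=0}^{\nu-1}c_i\gamma_l^i \pmod{x^{N+\nu T}},\qquad v\in F^N. \tag{2}$$
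The parameter carries $\nu$ tokens. Token $i+1$ consists of the coefficients of $x^{iT},\ldots,x^{iT+T-1}$ in $c_i$.

**Short vectors.** Fix a public map $w:F^m\to F^{2k}$ such that, whenever $|A|\le k$, the space
$$\mathcal D_A=\Big\{\mu\in F^A:\sum_{a\in A}\mu_aw(a)=0\Big\}$$
has dimension at most $m$. Lemma 3 shows that such a map exists.

**Boxes.** Partition $\mathbb N^+$ into consecutive intervals so that the interval starting at $\tau$ has $\lceil\tau/m\rceil$ elements. A *box* $Q$ is a product of $m$ such intervals. Let $\alpha(Q)=(\alpha_1,\ldots,\alpha_m)$ be its smallest corner, let $h_i=\lceil\alpha_i/m\rceil$ be its side lengths, and put
$$\alpha^-(Q)=(\alpha_i-h_i+1)_{i=1}^m.$$
Order the boxes lexicographically, comparing the last coordinate first.

Let $\mathcal Q$ be the set of boxes with $\prod_i\alpha_i\le k$. The starting points of the intervals grow by a factor of at least $1+1/m\ge2^{1/m}$, and $h_i\le\alpha_i$. Therefore
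$$|\mathcal Q|\le R,\qquad |Q|\le k\quad(Q\in\mathcal Q). \tag{3}$$
For $a\in F^m$ define
$$v_Q(a)=\big(a_1^{b_1-1}\cdots a_m^{b_m-1}\big)_{b\in Q}.$$
Let $v_{<Q}(a)$ be the concatenation of these vectors over the earlier boxes of $\mathcal Q$, padded with zeros to length $Rk$.

**Ramp sharing by a box.** A box $Q$ shares a string of $|Q|$ field elements as follows. Split the string into $h_2\cdots h_m$ pieces of length $h_1$. Use each piece as the top $h_1$ coefficients of an otherwise random polynomial of degree less than $\alpha_1$. For each $y\in F$, evaluate these polynomials at $y$. Share the resulting string recursively, with fresh randomness, among the participants with $a_1=y$.

After $m$ steps each participant holds one element. Longer strings are cut into pieces of length $|Q|$, which are shared independently.

**The long list.** Identify $F^{Rk}$ with an extension field $E$ of $F$. For each $Q\in\mathcal Q$ take:

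- a rank-map parameter $c_Q$ with $N=|Q|$ and $\nu=m$;
- elements $g_{Q,0},\ldots,g_{Q,m-1}\in E$.

Let $G_Q(v)$ consist of the first $|Q|+mT$ coordinates of $\sum_i g_{Q,i}v^{|F|^i}$. This map is $F$-linear. Write $\rho$ for the collection of all these parameters and $\mathcal V$ for the $F$-vector space of such collections. Put
$$z_Q(a;\rho)=M_{c_Q}(v_Q(a))+G_Q(v_{<Q}(a))\in F^{|Q|+mT}. \tag{4}$$
This expression is linear in $\rho$.

Let $d=\lceil k/R\rceil$ and $K=\lfloor27k/d\rfloor$. Call $Q$ *small* if $|Q|<d$, and *large* otherwise. For each large box, cut $z_Q$ into *blocks* $z_\beta$ of length $d$, padding the last one with zeros. Since $mT\le m^2\le d$, a large box has at most $3|Q|/d$ blocks. By (3), there are at most $3R^2$ blocks in all. Assign distinct elements $\xi_\beta\in F$ to them.

**The dealer.** The dealer chooses a rank-map parameter $c$ with $N=2k$ and $\nu=k$, and an element $\rho\in\mathcal V$. Their token coordinates hold the input, which consists of $k+m|\mathcal Q|\le2k$ tokens. Their other coordinates are uniform.

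For each block $\beta$, the dealer chooses a uniform polynomial $\rho_\beta(Y)$ of degree less than $K$ with coefficients in $\mathcal V$. Applying $z_\beta$ coefficientwise, it sets
$$y_a(Y)=\sum_\beta z_\beta(a;\rho_\beta(Y)).$$
The *hint* of block $\beta$ is the tuple $H_\beta=(H_{\beta,\beta'})_{\beta'}$ given by
$$H_{\beta,\beta}=\rho_\beta(\xi_\beta)-\rho,\qquad H_{\beta,\beta'}=\rho_{\beta'}(\xi_\beta)\quad(\beta'\ne\beta). \tag{5}$$
Finally, the dealer chooses a uniform matrix $\Lambda$ of the appropriate size. All random choices are independent. Participant $a$ receives three parts:

1. the value $M_c(w(a))$;
2. the vector $\big(y_a,\ (z_Q(a;\rho))_{Q\text{ small}}\big)+\Lambda w(a)$;
3. for each block $\beta$, its share of $H_\beta$ under the ramp sharing by the box of $\beta$.

### B. Proofs of Correctness and Secrecy

We first prove five lemmas.

**Lemma 2.** *Let $V\subseteq F^N$ be a subspace of dimension $r\le\nu$.*

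*(i) The restriction of $M_c$ to $V$ determines the first $r$ tokens of $c$.*

*(ii) Every token list whose first $r$ entries are zero is carried by some $c$ with $M_c(V)=0$.**Proof.* Choose a basis $v^{(1)},\ldots,v^{(r)}$ whose first nonzero entries equal $1$ and lie in distinct positions $l_1,\ldots,l_r$. Then
$$M_c(v^{(j)})=x^{l_j}\sum_iC_{ji}c_i,\qquad C_{ji}=\sum_{l\ge l_j}v^{(j)}_l\gamma_l^ix^{l-l_j}.$$
The square matrix $(C_{ji})_{i<r}$ is a Vandermonde matrix modulo $x$. It is therefore invertible over $F[[x]]$.

For (i), we have $l_j<N$, so each sum $\sum_iC_{ji}c_i$ is known modulo $x^{rT}$. The terms with $i\ge r$ vanish modulo $x^{rT}$. Thus $c_0,\ldots,c_{r-1}$ are known modulo $x^{rT}$, which gives the first $r$ tokens.

For (ii), choose $c_r,\ldots,c_{\nu-1}$ to carry the prescribed tokens. Solve the equations $\sum_iC_{ji}c_i=0$ for $c_0,\ldots,c_{r-1}$. The solutions are divisible by $x^{rT}$, so they form a valid parameter and carry zero tokens. ∎

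**Lemma 3.** *A map $w$ with the required property exists.*

*Proof.* Choose $w$ uniformly. It suffices to consider sets of size $k$. If $\dim\mathcal D_A>m$, then some $m+1$ of the vectors $w(a)$ lie in the span of the others. This has probability at most $2^k|F|^{-k(m+1)}$. There are at most $|F|^{mk}$ sets, so the total failure probability is at most $(2/|F|)^k<1$. ∎

For $A\subseteq F^m$ and $y\in F$, write $A_y=\{a':(y,a')\in A\}$. Define $\Delta(A)\subseteq(\mathbb N^+)^m$ by recursion on the number of coordinates:
$$(b_1,b')\in\Delta(A)\iff b'\in\Delta(A_y)\text{ for at least }b_1\text{ values of }y.$$
With no coordinates, $\Delta(A)$ contains the empty tuple exactly when $A$ is nonempty. For $\mu\in F^A$ put $v_Q(\mu)=\sum_a\mu_av_Q(a)$, and define $v_{<Q}(\mu)$ in the same way.

**Lemma 4.** *(i) The set $\Delta(A)$ is closed under decreasing coordinates, and $|\Delta(A)|=|A|$.*

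*(ii) If $\mu\in F^A$ is nonzero, there is a first box $Q$ with $v_Q(\mu)\ne0$, and $\alpha(Q)\in\Delta(A)$. If $|A|\le k$, this box lies in $\mathcal Q$.*

*Proof.* We use induction on the number of coordinates, keeping the intervals fixed. The case of no coordinates is immediate.

Closure in (i) follows from the definition. Moreover,
$$|\Delta(A)|=\sum_{b'}\#\{y:b'\in\Delta(A_y)\}=\sum_y|\Delta(A_y)|=|A|.$$

For (ii), let $\mu_y$ be the restriction of $\mu$ to $A_y$. Let $Q'$ be the first box in the remaining coordinates for which some $v_{Q'}(\mu_y)$ is nonzero, and suppose this happens for exactly $s$ values of $y$. For each of them, $Q'$ is the first box of $\mu_y$, so $\alpha(Q')\in\Delta(A_y)$.

By the Vandermonde determinant,
$$\sum_y y^{b_1-1}v_{Q'}(\mu_y)\ne0\quad\text{for some }b_1\le s.$$
The corresponding sums for boxes before $Q'$ all vanish. Hence the first box of $\mu$ is $I\times Q'$ for an interval $I$ with $\min I\le s$, and its corner lies in $\Delta(A)$. Finally, (i) gives $\prod_i\alpha_i\le|A|$. ∎

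Call a box $Q\in\mathcal Q$, and each of its blocks, *exposed* to $A$ if $\alpha^-(Q)\in\Delta(A)$.

**Lemma 5.** *Consider the ramp sharing by a box $Q$.*

*(i) If $\alpha(Q)\in\Delta(A)$, then $A$ recovers the shared string.*

*(ii) If $Q$ is not exposed to $A$, then for every string some choice of randomness makes all shares of $A$ zero.*

*Proof.* Use induction on the number of coordinates. The base case is again immediate.

In (i), at least $\alpha_1$ of the sets $A_y$ recover their strings. These strings determine the polynomials.

In (ii), at most $\alpha_1-h_1$ values of $y$ satisfy $(\alpha^-_2,\ldots,\alpha^-_m)\in\Delta(A_y)$. Choose the $\alpha_1-h_1$ free coefficients of each polynomial so that it vanishes at these values, and use zero randomness below them. For every other $y$, apply the induction hypothesis. ∎

**Lemma 6.** *If $|A|\le k$, at most $K$ blocks are exposed to $A$.*

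*Proof.* Put $\theta=(m+1)/(m-1)$. Since $h_i-1<\alpha_i/m$, every point $b$ of a box satisfies $b_i\le\theta\alpha_i^-$ for all $i$.

Let $S$ be the union of the unit cubes $\prod_i(b_i-1,b_i]$ over $b\in\Delta(A)$. By Lemma 4(i), $S$ has volume $|A|$ and contains $\prod_i(0,\alpha_i^-]$ for each exposed box. Thus $\theta S$ contains the unit cube of every point of every exposed box. Consequently,
$$\sum_{Q\text{ exposed}}|Q|\le\theta^mk\le9k.$$
A large box has at most $3|Q|/d$ blocks, so at most $27k/d$ blocks are exposed. ∎

Now fix $A$ with $|A|\le k$. Define
$$r_0=\dim\operatorname{span}w(A),\qquad V_Q=\{v_Q(\mu):\mu\in\mathcal D_A,\ v_{<Q}(\mu)=0\},\qquad r_Q=\dim V_Q.$$
By Lemma 4(ii), the map $\mu\mapsto(v_Q(\mu))_{Q\in\mathcal Q}$ is injective. Hence
$$\sum_Qr_Q=\dim\mathcal D_A=|A|-r_0.$$
Let $J(A)$ consist of the first $r_0$ tokens of $c$ and the first $r_Q$ tokens of each $c_Q$. Then $|J(A)|=|A|$.

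**The proof of Correctness.** By Lemma 2(i), part 1 of the shares gives the first $r_0$ tokens of $c$.

Let $\mu\in\mathcal D_A$. Combining part 2 with the coefficients $\mu_a$ cancels $\Lambda$. The set therefore knows $\sum_a\mu_ay_a(Y)$, and it knows $\sum_a\mu_az_Q(a;\rho)$ for every small $Q$.

Suppose $Q$ is large and $r_Q>0$. Then $Q$ is the first box of some nonzero dependency, so $\alpha(Q)\in\Delta(A)$ by Lemma 4(ii). By Lemma 5(i), the set recovers $H_\beta$ for every block $\beta$ of $Q$. Equation (5) and linearity give
$$y_a(\xi_\beta)-\sum_{\beta'}z_{\beta'}(a;H_{\beta,\beta'})=z_\beta(a;\rho).$$
The subtracted sum is computable from the hint and the public identity $a$. Thus the set knows $\sum_a\mu_az_Q(a;\rho)$ for this box as well.

When $v_{<Q}(\mu)=0$, that sum equals $M_{c_Q}(v_Q(\mu))$. So, for every box with $r_Q>0$, the set knows $M_{c_Q}$ on $V_Q$. Lemma 2(i) gives the remaining tokens of $J(A)$. ∎

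**The proof of Secrecy.** Take any token list that vanishes on $J(A)$. By Lemma 1, it suffices to choose the randomness so that all shares of $A$ are zero.

Lemma 2(ii) gives a parameter $c$ that makes part 1 zero. It also gives parameters $c_Q$ with $M_{c_Q}(V_Q)=0$.

On $\mathcal D_A$, the map $\mu\mapsto M_{c_Q}(v_Q(\mu))$ now vanishes whenever $v_{<Q}(\mu)=0$. It is therefore a linear function of $v_{<Q}(\mu)$, which ranges over a subspace of $E$ of dimension at most $m$.

The Moore matrix of an $F$-independent family is invertible. Hence $G_Q$ can be chosen to equal any prescribed linear map on that subspace. Choose it to cancel the first term of (4). The resulting $\rho$ satisfies
$$\sum_a\mu_az_Q(a;\rho)=0\qquad(\mu\in\mathcal D_A,\ Q\in\mathcal Q). \tag{6}$$

Let $X$ be the set of exposed blocks. By Lemma 6, $|X|\le K$. For $\beta\in X$, let $\phi_\beta(Y)$ be the Lagrange polynomial of degree less than $K$ that equals $1$ at $\xi_\beta$ and $0$ at the other points $\xi_{\beta'}$ with $\beta'\in X$. Set
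$$\rho_\beta(Y)=\phi_\beta(Y)\rho\quad(\beta\in X),\qquad \rho_\beta(Y)=0\quad(\beta\notin X).$$
By (5), every exposed block has hint zero, and we share it with zero randomness. For the other blocks we use Lemma 5(ii). This makes part 3 zero.

Finally, (6) gives
$$\sum_a\mu_ay_a(Y)=\sum_{\beta\in X}\phi_\beta(Y)\sum_a\mu_az_\beta(a;\rho)=0\qquad(\mu\in\mathcal D_A).$$
Thus the vectors $\big(y_a,(z_Q(a;\rho))_{Q\text{ small}}\big)$ satisfy every linear dependency of the vectors $w(a)$, $a\in A$. They equal $-\Lambda w(a)$ for some matrix $\Lambda$, and this choice makes part 2 zero. ∎

### C. The Share Size

We count elements of $F$. Part 1 has $2k+kT$ elements.

In part 2, the polynomial $y_a$ has $Kd\le27k$ elements. A small box contributes at most $k/R+m^2\le2k/R$ elements. So part 2 has at most $29k$ elements.

For part 3, note that
$$\dim\mathcal V\le R(2mk+mRk)\le2mR^2k.$$
A hint consists of at most $3R^2$ vectors in $\mathcal V$, so it has at most $6mR^4k$ elements. It is shared by a box of size at least $k/R$, at a cost of at most $6mR^5$ elements per participant. All hints together cost at most $18mR^7\le R^8\le k$ elements.

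The total is at most $(T+32)k$, which completes the proof of Theorem 2. ∎

## IV. Evolving $k$-threshold Secret Sharing Scheme

**Theorem 3.** *Let $k,m\ge2$ satisfy (1). For every $\ell\ge1$ there is an evolving $k$-threshold scheme for an $\ell$-bit secret such that, for every $t\ge1$,*
$$B(Z_t)\le k\ell+100k\Big(\frac{\lg t}{m}+\lg k\Big). \tag{7}$$
*If $\ell\ge3\lg k$, the first $2^\ell-k^2$ participants hold Shamir shares of exactly $\ell$ bits.*

### A. Proposed Scheme

Assume that $\ell\ge3\lg k$. A shorter secret is first padded to $\lceil3\lg k\rceil$ bits. Put $q=2^\ell$.

The *outer scheme* is that of Theorem 1. Its prefix code consists of the $q-1$ nonzero symbols of $F_q$, followed by the words $0^i1$ for $i\ge1$. The first $q-k^2$ participants receive outer shares for codewords of length one.

Every later participant $t$ belongs to *generation* $g$, where $g\ge1$ is the least integer with $t\le q^{2^g}$. Reserve $2k$ unused outer shares for each generation, as follows.

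- If $g<k/2$, use codewords of length one. At most $k(k-1)$ are needed, and $k^2-1$ are available. These shares have $\ell$ bits.
- If $g\ge k/2$, use words $0^i1$ with $i\le2kg$. These shares have at most $2k^2g\ell$ bits.

For generation $g$, let $F$ have $2^e$ elements, where
$$e=\lceil2^g\ell/m\rceil+\lceil\lg k\rceil.$$
Then $|F|\ge2k$, and the generation can be identified with a subset of $F^m$.

If $g<k/2$, put $T=\lceil\ell/e\rceil$, which is at most $m$. If $g\ge k/2$, put $T=1$. In the latter case $2k^2mg\le16g^4\le2^g$, so an outer share fits into $e$ bits.

In both cases, each reserved outer share fits into one token in $F^T$. When generation $g$ begins, the dealer runs Theorem 2 with these tokens and fresh randomness. Each member receives its relay share on arrival.

### B. Proofs of Correctness and Secrecy

Let $A$ be a set of at most $k$ participants. Its members among the first $q-k^2$ hold one outer share each. Its members in any one generation recover exactly as many reserved outer shares as there are such members. Thus $A$ recovers a fixed set of $|A|$ distinct outer shares.

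**The proof of Correctness.** If $|A|=k$, those outer shares determine the secret. ∎

**The proof of Secrecy.** Given the outer shares, the relay schemes of different generations are independent. By Definition 1, the conditional distribution of the shares of $A$ depends only on the $|A|$ outer shares that it recovers. If $|A|<k$, the distribution of those shares does not depend on the secret. ∎

### C. The Share Size

In both cases $Te\le\ell+e$. A member of generation $g$ therefore receives at most $k\ell+33ke$ bits.

We have $2^g\ell\le3\lg t$. For $g=1$ this follows from $t>q-k^2\ge q/2$, and for $g\ge2$ it follows from $t>q^{2^{g-1}}$. Hence
$$B(Z_t)\le k\ell+33k\Big(\frac{3\lg t}{m}+\lg k+2\Big).$$
Padding a short secret adds at most $4k\lg k$ to this bound. This proves (7). ∎

### D. Comparison

Fix $k$ and $\lambda>1$. Table I shows the largest ratio $B(Z_t)/\ell$ among the first $2^{\lambda\ell}$ participants, in the limit $\ell\to\infty$. The second row holds because any $q^\lambda$ words of a $q$-ary prefix code include one of length at least $\lambda$.

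*Table I. Share size divided by secret size.*

| Scheme | Ratio |
|---|---|
| [4], binary prefix code | at least $(k-1)\lambda+1$ |
| [4], $q$-ary prefix code | at least $(k-1)(\lambda-1)+1$ |
| **Theorem 3** | **at most $k(1+100\lambda/m)$** |
| Any scheme with $2^\ell-k^2$ ideal participants (Theorem 4) | at least $k$ |

The last two rows agree up to a factor $1+o(1)$ when $k\to\infty$ and $\lambda=o(\lg k/\lg\lg k)$.

## V. A Lower Bound on the Share Size

**Theorem 4.** *Let $k\ge2$, $u\ge0$, $\delta=u+k$ and $q>\delta^3$. Consider any perfect $k$-threshold scheme with $q$ secrets and a set of $q-u$ ideal participants. Among any $(2\delta)^{k-1}$ participants outside this set, one has a share of at least*
$$k\lg q-k^3\lg(2\delta)$$
*bits.*

With $q=2^\ell$ and $u=k^2$, this is $k\ell-O(k^3\lg k)$, and it applies to all but $2^{O(k\lg k)}$ of the other participants.

The proof shows that the ideal shares leave only a few possibilities for what another participant can know about them. Many participants must therefore know the same thing. We find one participant whose share overlaps with others in this way $k-1$ times.

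Let the secret be uniform. In this section, "ideal" refers to the given set of $q-u$ participants, and the others are called *late*. Let $f$ be the vector of ideal shares. We condition only on values of positive probability.

**Lemma 7.** *An ideal share is uniform and independent of any $k-1$ other shares. Any $k$ shares determine $f$.*

*Proof.* Condition on $k-1$ shares. The secret is still uniform on $q$ values, and it is a function of any further ideal share. That share has at most $q$ values, so the function is a bijection. The share is therefore uniform, and it is determined by the secret and the $k-1$ given shares. Since $k$ shares determine the secret, they determine every ideal share. ∎

For each $j\le k-2$, fix a set $I_j$ of $k-2-j$ ideal participants. Given a set $A$ of $j$ late participants, let $W_A$ consist of the $k-2$ shares of $A\cup I_j$. For a late participant $a\notin A$, let $L_A(a)$ be the set of values of $f$ consistent with $W_A$ and $Z_a$.

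**Lemma 8.** *Given $W_A$, the vector $f$ is uniform on $q^2$ values, and each $L_A(a)$ has $q$ elements. In every outcome, the sets $L_A(a)$ take at most $\delta$ distinct values as $a$ varies.*

*Proof.* Condition on $W_A$. Fix $N=q+1-\delta$ ideal participants outside $I_j$, and call their shares the *coordinates* of $f$.

By Lemma 7, any two coordinates are independent, are uniform, and determine $f$. So $f$ is uniform on a set $\Pi$ of $q^2$ points, and two distinct points agree in at most one coordinate. Call two points *far* if they agree in none. The number of points far from a given point is
$$q^2-1-N(q-1)=\delta(q-1).$$

Call a subset of $\Pi$ a *transversal* if it takes every value exactly once in each coordinate. Given also $Z_a$, each coordinate is uniform and determines $f$. Thus $L_A(a)$ is a transversal through the actual point $f$.

A point outside a transversal $L$ agrees with one point of $L$ in each coordinate, and these $N$ points are distinct. It is therefore far from exactly $q-N=\delta-1$ points of $L$. The points of a transversal are pairwise far, so two distinct transversals share at most $\delta-1$ points.

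If $\delta+1$ distinct transversals passed through $f$, they would contain at least
$$(\delta+1)(q-1)-\binom{\delta+1}{2}\delta>\delta(q-1)$$
points far from $f$. This is impossible. ∎

**Proof of Theorem 4.** Fix $n=(2\delta)^{k-1}$ late participants. In any given outcome, construct $b_1,\ldots,b_{k-1}$ as follows, starting with all $n$ participants as candidates.

At step $j$, put $A_j=\{b_1,\ldots,b_{j-1}\}$. Keep a largest group of candidates with the same set $L_{A_j}(\cdot)$. Remove one member of that group and call it $b_j$. By Lemma 8, at least $(2\delta)^{k-1-j}$ candidates remain. After the last step, choose a remaining candidate $a$.

There are at most $n^k$ possible tuples. Hence, for some fixed tuple $(b_1,\ldots,b_{k-1},a)$, the events
$$\mathcal E_j=\{L_{A_j}(a)=L_{A_j}(b_j)\},\qquad 1\le j\le k-1,$$
hold simultaneously with probability at least $n^{-k}$.

Let $p_j$ be the conditional probability of the actual value of $Z_a$, given $Z_{b_1},\ldots,Z_{b_j}$. Put $\varepsilon=1/(kn^k)$. We claim that
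$$\Pr[\mathcal E_j\text{ and }p_j\le\varepsilon q\,p_{j-1}]\le\varepsilon. \tag{8}$$

The set $I_{j-1}$ and the participants $b_1,\ldots,b_j,a$ are $k$ participants in all. By Lemma 7, the shares of $I_{j-1}$ are independent of the shares of $b_1,\ldots,b_j,a$. Conditioning on them therefore changes neither $p_{j-1}$ nor $p_j$.

Now condition on $W_{A_j}$. For each pair of values $(z,z')$ contributing to (8),
$$\Pr[Z_a=z,\ Z_{b_j}=z']\le\varepsilon q\,\Pr[Z_a=z]\,\Pr[Z_{b_j}=z'].$$
Summing over these pairs bounds the conditional probability of the event in (8) by
$$\varepsilon q\sum_L\Pr[L_{A_j}(a)=L]\,\Pr[L_{A_j}(b_j)=L].$$
By Lemma 8, every transversal $L$ satisfies $\Pr[L_{A_j}(a)=L]\le\Pr[f\in L]=1/q$. The displayed expression is thus at most $\varepsilon$, which proves (8).

It follows that, with probability at least $n^{-k}-(k-1)\varepsilon=\varepsilon$, we have $p_j>\varepsilon q\,p_{j-1}$ for every $j$. Also $p_{k-1}\le1/q$, because the secret is uniform given $k-1$ shares and is determined once $Z_a$ is added. On this event,
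$$p_0\le q^{-1}(\varepsilon q)^{-(k-1)}.$$
Values of $Z_a$ with probability at most this bound thus have total probability at least $\varepsilon$. So $Z_a$ takes at least $(\varepsilon q)^k$ values. Since $1/\varepsilon=k(2\delta)^{k(k-1)}\le(2\delta)^{k^2}$, the theorem follows. ∎

## VI. Conclusion and Discussion

We have shown that continuing Shamir's scheme past the end of its field costs essentially $k$ times the secret length. For large $k$, paying this price once is enough to serve $q^\lambda$ participants for any $\lambda=o(\lg k/\lg\lg k)$, whereas the construction of [4] pays it about $\lambda$ times. The following questions are not settled here.

1) The natural target is a share size of $k\ell+O(\lg t+k\lg k)$ for all $k$, $\ell$ and $t$, with the same ideal initial shares. We do not prove this. Our range of $\lambda$ is limited by the number of boxes in (1).

2) The coefficient of $\lg t$ in (7) is below $k-1$ only when $m>100$, which requires an astronomically large $k$. The map $w$ is also obtained by a random choice. An explicit scheme with a comparable saving for moderate $k$ would be useful.

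3) Theorem 4 assumes almost $q$ ideal participants. Some such assumption is needed, since Shamir's scheme over a larger field serves $q^\lambda$ participants with ratio about $\lambda$. We do not know how few ideal participants suffice to force a ratio of order $k$.
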